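\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{SitA}{Situation A}
\newtheorem*{SitB}{Situation B}
\newtheorem*{SitC}{Situation C}
\numberwithin{equation}{section}

\newcommand{\nC}{\mathbb{C}}
\newcommand{\nP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sC}{\mathscr{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\sHom}{\mathscr{H}om}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Singularities of generic links via the Koszul complex}
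\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a reduced equidimensional subscheme of a nonsingular complex variety. Niu proved that a multiplier ideal of $X$ computes the Grauert--Riemenschneider sheaf of a generic link of $X$, compatibly with the trace map, and that the log canonical threshold does not drop on passing to the link. We give a short proof of the whole theorem, for generic, general affine and general projective links. It takes place on a single log resolution of $X$. The direct image of one Koszul complex yields both the reducedness of the link and the formula for its Grauert--Riemenschneider sheaf.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $X$ be a nonempty reduced closed subscheme of pure codimension $c\geq 1$ in a nonsingular complex variety $A$, and let $f_1,\dots,f_t$ be equations generating its ideal sheaf $\sI_X$. Given $c$ equations $\alpha_1,\dots,\alpha_c$ vanishing on $X$, write $V$ for their zero scheme and define $Y$ by
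$$\sI_Y:=(\sI_V:\sI_X).$$
When $V$ has codimension $c$, the passage from $X$ to $Y$ is the basic operation of liaison theory \cite{PS}. One calls $Y$ a \emph{generic link} of $X$ via $V$ if the $\alpha_i$ are obtained in one of the following ways. The first is the setting of Huneke and Ulrich \cite{HU}, and the labels are those of \cite{Niu}.

\begin{SitA} The variety $A$ is affine and $\alpha_i=\sum_jU_{ij}f_j$, where the $U_{ij}$ are the coordinates on the space $P$ of $c\times t$ matrices. Here $V$ and $Y$ lie in $A\times P$, and in the theorem $A$ and $X$ stand for $A\times P$ and $X\times P$.
\end{SitA}

\begin{SitB} The variety $A$ is affine and $\alpha_i=\sum_ja_{ij}f_j$ for a general complex matrix $(a_{ij})$.
\end{SitB}

\begin{SitC} The variety $A$ is $\nP^n$, the $f_j$ are forms of degrees $d_1\geq\dots\geq d_t$, and $(\alpha_1,\dots,\alpha_c)$ is a general element of $\bigoplus_{i=1}^cH^0(\nP^n,\sI_X(d_i))$.
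\end{SitC}

Chardin and Ulrich \cite{CU} showed that a local complete intersection with rational singularities has a generic link with rational singularities. Niu explained and extended their result by the following theorem \cite[Theorem 1.1]{Niu}, in which $\sI(A,cX)$ denotes the multiplier ideal.

\begin{theorem}[Niu]\label{main}
In any of Situations A, B and C, suppose that the generic link $Y$ is nonempty.
\begin{enumerate}
\item The scheme $Y$ is reduced and has pure codimension $c$.
\item We have $\sI(A,cX)\subseteq\sI_X$, and there is a commutative diagram
$$\xymatrix{
\omega^{GR}_Y \ar[r]^-{\simeq}\ar@{^{(}->}[d]_{\tr} & \sI(A,cX)\cdot\sO_Y\otimes\omega_V \ar@{^{(}->}[d]\\
\omega_Y \ar[r]^-{\simeq} & \sI_X\cdot\sO_Y\otimes\omega_V
}$$
whose bottom row is the canonical isomorphism of linkage, whose left arrow is the trace, and whose right arrow comes from this inclusion of ideals.
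\item We have $\lct(A,Y)\geq\lct(A,V)=\lct(A,X)$.
\end{enumerate}
\end{theorem}

The proof in \cite{Niu} uses a factorizing resolution, two further blow-ups and a Leray spectral sequence. The diagram is checked by a separate long computation with regular differential forms. Reducedness in Situation A is quoted from linkage theory, and Situation C requires an induction on base loci. The shortest later argument that we know is due to Ishii and Niu \cite[\S3]{IN}, who also treat residual intersections. They start from an ordinary log resolution, blow up once more, and again use the spectral sequence. Their theorem concerns Situation B and does not include the diagram. There is also an approach through positive characteristic: see \cite{MPRTZ} for test ideals of generic links, and \cite{Li} for a proof of (3) in Situation A over a polynomial ring.

The purpose of this paper is to give a simpler proof of the entire statement. Like \cite{Niu} and \cite{IN}, we divide the $\alpha_i$ by their common factor on a log resolution of $X$, so that they cut out a resolution $Y'$ of $Y$. This construction goes back to Bertram, Ein and Lazarsfeld \cite{BEL}. We also share with \cite{Niu} and \cite{IN} the use of adjunction and local vanishing. The simplifications are these.
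\begin{itemize}
\item We never blow up $Y'$. Local vanishing applies directly to each term of the Koszul resolution of $\omega_{Y'}$, and the threshold is read off in local coordinates on the same model.
\item No result of linkage theory is needed. The direct image of the Koszul complex, localized at the generic points of $X$, shows that the link is geometric and reduced.
\item The diagram needs no computation with differential forms. It comes down to the equality of two maps into a torsion-free sheaf on $Y$, and away from $X$ they are the same map.
\item The three situations are instances of one transversality condition. In Situation C an openness argument replaces the induction.
\end{itemize}
Pushing forward a twisted Koszul complex is the method by which Lipman \cite{Lip} and Ein and Lazarsfeld \cite{EL} prove Skoda's theorem; see also \cite[\S9.6.C]{Laz}. In that argument the divided equations have no common zero. Here they vanish on $Y'$, and $\omega^{GR}_Y$ appears as the cokernel at the end of the Skoda complex. For nonsingular $X$, the Koszul resolution of $\sO_{Y'}$ was already used in \cite[\S3]{IN} to show that $Y$ has rational singularities.

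Section 2 lists the standard facts that we use. Section 3 proves the theorem for transverse equations and deduces Situations A and B. Section 4 deals with Situation C.

\section{Links, multiplier ideals and dualizing sheaves}

\noindent We keep $A$, $X$ and $c$ as above and put $n=\dim A$. A \emph{general} element of a vector space is one in a suitable nonempty Zariski open subset. We regard $\alpha=(\alpha_1,\dots,\alpha_c)$ as a section of $\sI_X\otimes N$ for a vector bundle $N$ of rank $c$. Thus $N=\sO_A^{\oplus c}$ in Situations A and B, and $N=\bigoplus_{i=1}^c\sO_{\nP^n}(d_i)$ in Situation C. The definitions of $V$ and $Y$ make sense for any such pair $(N,\alpha)$.

By Hironaka's theorem there is a \emph{log resolution} $\pi:A'\to A$ of $X$ which is an isomorphism over $A\setminus X$. Thus $\pi$ is projective and birational, $A'$ is nonsingular, and
$$\sI_X\cdot\sO_{A'}=\sO_{A'}(-E),\qquad E=\sum a_iE_i,\qquad K_{A'/A}=\sum k_iE_i,$$
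where $a_i>0$ and $\sum E_i$ has simple normal crossings. The multiplier ideals, for integers $j\geq0$, and the log canonical threshold are
$$\sJ_j:=\sI(A,jX)=\pi_*\sO_{A'}(K_{A'/A}-jE)\subseteq\sO_A,\qquad \lct(A,X)=\min_i\frac{k_i+1}{a_i}.$$
They do not depend on $\pi$ \cite[\S\S9.2, 9.3]{Laz}. We need two facts about them.

\begin{itemize}
\item[(M1)] \emph{Local vanishing} \cite[\S9.4]{Laz}: $R^i\pi_*\sO_{A'}(K_{A'/A}-jE)=0$ for $i>0$ and $j\geq0$.
\item[(M2)] For a nonempty closed subscheme $Z\subsetneq A$ with local equations $g_1,\dots,g_r$, the number $\lct(A,Z)$ is the supremum of the $s>0$ such that $(\sum|g_i|^2)^{-s}$ is locally integrable everywhere on $A$ \cite[\S1]{Mus}. In particular, enlarging the ideal cannot lower the threshold.
\end{itemize}

We also need three facts about dualizing sheaves, for which see \cite{RD}.

\begin{itemize}
\item[(D1)] Let $Z$ be the zero scheme of a section of a rank $c$ bundle $N$ on a nonsingular variety $M$, and suppose that $Z$ has codimension $c$ or is empty. Then the Koszul complex of the section resolves $\sO_Z$, the scheme $Z$ is Cohen--Macaulay, and the section determines an \emph{adjunction} isomorphism $(\omega_M\otimes\det N)|_Z\simeq\omega_Z$.
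\item[(D2)] If $Y$ is a closed subscheme of a Cohen--Macaulay scheme $V$, and both have the same pure dimension, then $\omega_Y=\sHom(\sO_Y,\omega_V)\subseteq\omega_V$.
\item[(D3)] If $g:Y'\to Y$ is a resolution of a reduced equidimensional scheme, then the \emph{Grauert--Riemenschneider sheaf} $\omega^{GR}_Y:=g_*\omega_{Y'}$ has an injective \emph{trace} map $\tr:\omega^{GR}_Y\to\omega_Y$. The sheaf and the map do not depend on $g$.
\end{itemize}
The maps in (D1)--(D3) commute with isomorphisms of the data and with restriction to open sets. The last two are the tautological identifications when $Y=V$, respectively when $g$ is an isomorphism.

The next lemma is well known, and also appears in \cite[\S2]{Niu}.

\begin{lemma}\label{generic}
The ideals $\sJ_c$ and $\sI_X$ agree at the generic points of $X$. Moreover $\sJ_c\subseteq\sI_X$ and $\lct(A,X)\leq c$.
\end{lemma}

\begin{proof}
Over $A\setminus\Sing X$ the blow-up of $X$ is a log resolution. If $F$ is the inverse image of $X$, the relative canonical divisor is $(c-1)F$. So on this open set the threshold is $c$, and $\sJ_c$ is the direct image of $\sO(-F)$, which is $\sI_X$. Since $X$ is reduced, a function vanishing at its generic points lies in $\sI_X$.
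\end{proof}

\section{Transverse equations and generic links of affine varieties}

\noindent Let $N$ be a vector bundle of rank $c$ on $A$ and let $\alpha\in H^0(A,\sI_X\otimes N)$. The pull-back of $\alpha$ lies in the subsheaf
$$N':=\pi^*N\otimes\sO_{A'}(-E)\subseteq\pi^*N.$$
We write $\alpha'$ for this section of the vector bundle $N'$, and $Y'\subseteq A'$ for its zero scheme. A \emph{stratum} is a nonempty intersection of some of the $E_i$; we count $A'$ itself as a stratum.

\begin{definition}
The section $\alpha$ is \emph{transverse} if, for every stratum $S$, the scheme $Y'\cap S$ is empty or nonsingular of pure codimension $c$ in $S$.
\end{definition}

We first prove the conclusions of Theorem \ref{main} for any transverse section on any nonsingular $A$. Over $A\setminus X$ the map $\pi$ identifies $(A',N',\alpha')$ with $(A,N,\alpha)$. Hence, if $\alpha$ is transverse,
\begin{equation}\label{dims}
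Y'\setminus E\simeq V\setminus X\qquad\text{and}\qquad\dim(Y'\cap E)<n-c,
\end{equation}
and $Y'$ is empty or nonsingular of pure dimension $n-c$. In particular $V=X\cup(V\setminus X)$ has codimension $c$, so (D1) applies to both $Y'$ and $V$. Put $L:=\omega_A\otimes\det N$.

\begin{proposition}\label{koszul}
If $\alpha$ is transverse, there is an exact sequence
$$0\longrightarrow\sI_V\sJ_{c-1}\otimes L\longrightarrow\sJ_c\otimes L\stackrel{\rho}{\longrightarrow}\pi_*\omega_{Y'}\longrightarrow0,$$
where $\rho$ is the direct image of the adjunction map $\omega_{A'}\otimes\det N'\to\omega_{Y'}$.
\end{proposition}

\begin{proof}
Tensor the Koszul resolution of $\sO_{Y'}$ with $\omega_{A'}\otimes\det N'$. By (D1) we get an exact sequence
\begin{equation}\label{complex}
0\longrightarrow\sF_0\xrightarrow{\alpha'\wedge}\sF_1\xrightarrow{\alpha'\wedge}\cdots\xrightarrow{\alpha'\wedge}\sF_c\longrightarrow\omega_{Y'}\longrightarrow0,
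\end{equation}
in which
$$\sF_j=\omega_{A'}\otimes\wedge^jN'=\sO_{A'}(K_{A'/A}-jE)\otimes\pi^*(\omega_A\otimes\wedge^jN).$$
By the projection formula and (M1), we have $\pi_*\sF_j=\sJ_j\otimes\omega_A\otimes\wedge^jN$, and $\sF_j$ has no higher direct images. Break \eqref{complex} into short exact sequences $0\to\sC_j\to\sF_j\to\sC_{j+1}\to0$, starting from $\sC_0=0$. By induction on $j$, no $\sC_j$ has higher direct images. Therefore \eqref{complex} stays exact under $\pi_*$. The map $\pi_*\sF_{c-1}\to\pi_*\sF_c$ is exterior multiplication by $\alpha$, so its image is $\sI_V\sJ_{c-1}\otimes L$.
\end{proof}

\begin{proposition}\label{GR}
If $\alpha$ is transverse and $Y$ is nonempty, then assertions (1) and (2) of Theorem \ref{main} hold.
\end{proposition}

\begin{proof}
(1) Let $\eta$ be a generic point of $X$. By \eqref{dims}, the set $X\cap\pi(Y')=\pi(Y'\cap E)$ has smaller dimension than $X$, so $\pi_*\omega_{Y'}$ vanishes at $\eta$. Lemma \ref{generic} and Proposition \ref{koszul} now give
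$$\sI_{X,\eta}=\sJ_{c,\eta}=(\sI_V\sJ_{c-1})_\eta\subseteq\sI_{V,\eta}.$$
Thus $V$ coincides with $X$ at $\eta$. As $V\setminus X$ is nonsingular, the Cohen--Macaulay scheme $V$ is generically reduced, hence reduced. It follows that $Y$ is the reduced union of the components of $V$ not contained in $X$. This proves (1), and shows that
$$\sI_X\cap\sI_Y=\sI_V,\qquad(\sI_V:\sI_Y)=\sI_X.$$
By \eqref{dims}, $\pi$ restricts to a resolution $Y'\to Y$. Hence $\pi_*\omega_{Y'}=\omega^{GR}_Y$.

(2) The inclusion $\sJ_c\subseteq\sI_X$ is part of Lemma \ref{generic}. Since $\omega_V$ is a line bundle and $(\sI_V:\sI_Y)=\sI_X$, fact (D2) reads $\omega_Y=\sI_X\omega_V$. Since $\sI_X\cap\sI_Y=\sI_V$, restriction to $Y$ maps this sheaf isomorphically onto $\sI_X\cdot\sO_Y\otimes\omega_V$. This is the canonical isomorphism in the bottom row. It carries the subsheaf $\sJ_c\omega_V$ onto $\sJ_c\cdot\sO_Y\otimes\omega_V$. So the top row and the commutativity both follow once we show that
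\begin{equation}\label{image}
\tr(\omega^{GR}_Y)=\sJ_c\,\omega_V\quad\text{inside }\omega_Y.
\end{equation}

The adjunction map $L\to\omega_V$ restricts to a map $\sigma:\sJ_c\otimes L\to\sI_X\omega_V=\omega_Y$ with image $\sJ_c\omega_V$. Compare it with
$$\tr\circ\rho:\sJ_c\otimes L\longrightarrow\omega_Y.$$
Over $A\setminus X$ the map $\pi$ is an isomorphism and $Y'=Y=V$, so there both maps are the adjunction map of the section $\alpha$. Now $\omega_Y$ embeds in the line bundle $\omega_V|_Y$ on the reduced scheme $Y$, and $Y\setminus X$ is dense in $Y$. Hence a local section of $\omega_Y$ vanishing away from $X$ is zero, and $\sigma=\tr\circ\rho$ everywhere. Since $\rho$ is surjective, \eqref{image} follows.
\end{proof}

The threshold is obtained by the usual change of variables, as in \cite[\S1]{Mus}.

\begin{proposition}\label{threshold}
If $\alpha$ is transverse and $Y$ is nonempty, then $\lct(A,Y)\geq\lct(A,V)=\lct(A,X)$.
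\end{proposition}

\begin{proof}
Both $\sI_X$ and $\sI_Y$ contain $\sI_V$. By (M2) it is therefore enough to show that $|\alpha|^{-2s}$ is locally integrable whenever $0<s<\lct(A,X)$. For such $s$ we have $k_i-sa_i>-1$ for all $i$, and $s<c$ by Lemma \ref{generic}.

As $\pi$ is proper, we may pull back the integral and check convergence near each point $q\in A'$. Let the $x_i$ be local equations of the $E_i$ through $q$, and let $y_1,\dots,y_c$ be the components of $\alpha'$ in a local frame. Up to a bounded factor, the new integrand is
$$\prod_i|x_i|^{2(k_i-sa_i)}\cdot\bigl(|y_1|^2+\dots+|y_c|^2\bigr)^{-s}.$$
If $q\notin Y'$, the last factor is bounded near $q$, and the $x_i$ are part of a coordinate system. If $q\in Y'$, transversality for the smallest stratum through $q$ says that the $x_i$ and $y_j$ together are part of a coordinate system. In both cases Fubini's theorem gives convergence, because $|x|^{2b}$ is locally integrable on $\nC$ for $b>-1$, and $|y|^{-2s}$ is locally integrable on $\nC^c$ for $s<c$.
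\end{proof}

It remains to see that the equations of a generic link are transverse. We use the incidence variety familiar from the proof of Bertini's theorem.

\begin{lemma}\label{bertini}
Let $p\mapsto\alpha_p$ be a linear map from a finite-dimensional vector space $P$ to $H^0(A,\sI_X\otimes N)$, and let $W\subseteq A'$ be an open set on which the sections $\alpha'_p$ generate $N'$.
\begin{enumerate}
\item For every stratum $S$ meeting $W$, the subscheme $Z_S\subseteq(S\cap W)\times P$ defined by $\alpha'_p(q)=0$ is nonsingular of pure codimension $c$.
\item For general $p$ and every stratum $S$, the zero scheme of $\alpha'_p$ on $S\cap W$ is empty or nonsingular of pure codimension $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The scheme $Z_S$ is the total space of the kernel of the surjection of vector bundles $P\otimes\sO\to N'$ on the nonsingular scheme $S\cap W$. This gives (1). The zero schemes in (2) are the fibers of the finitely many projections $Z_S\to P$, so (2) follows from generic smoothness \cite[Corollary III.10.7]{AG}.
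\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main} in Situations A and B}]
Let $A$ and $X$ be the given affine schemes, before any variables are adjoined. Let $P$ be the space of $c\times t$ matrices and put $\alpha_p=p\cdot(f_1,\dots,f_t)^T$. The pull-backs of the $f_j$ generate $\sO_{A'}(-E)$, so the $\alpha'_p$ generate $N'=\sO_{A'}(-E)^{\oplus c}$. Thus Lemma \ref{bertini} applies with $W=A'$.

In Situation A, use the log resolution $\pi\times\mathrm{id}_P$ of $X\times P$. Its strata are the $S\times P$, and $Y'$ meets $S\times P$ in $Z_S$. So $\alpha$ is transverse by part (1) of the lemma. In Situation B it is transverse by part (2). In both cases Propositions \ref{GR} and \ref{threshold} give the theorem.
\end{proof}

\begin{remark}
In \cite[\S3]{Niu} the kernel of $\rho$ is described by the multiplier ideal $\sI(A,cV)$, which calls for a log resolution of $V$. Proposition \ref{koszul} describes it using only the resolution of $X$:
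$$\omega^{GR}_Y\simeq\frac{\sI(A,cX)}{\sI_V\cdot\sI(A,(c-1)X)}\otimes\omega_A\otimes\det N.$$
\end{remark}

\section{Generic links of projective varieties}

\noindent We treat Situation C in the wider form considered in \cite[Theorem 4.1]{Niu}. Let $A$ be a nonsingular projective variety with a globally generated line bundle $H$. Suppose that the sections $f_j\in H^0(A,\sI_X\otimes H^{d_j})$, with $d_1\geq\dots\geq d_t$, generate $\sI_X$. Note that $t\geq c$ by Krull's height theorem. Put
$$N=\bigoplus_{i=1}^cH^{d_i},\qquad P=H^0(A,\sI_X\otimes N).$$
Situation C is the case $(A,H)=(\nP^n,\sO_{\nP^n}(1))$. When the degrees differ, the sections $\alpha'$ with $\alpha\in P$ need not generate $N'$ everywhere. We show that a general $\alpha'$ has no zero where generation fails.

\begin{proof}[{\bf Proof of Theorem \ref{main} in Situation C}]
Each $f_j$ pulls back to a section $f'_j$ of $\pi^*H^{d_j}\otimes\sO_{A'}(-E)$, and $f'_1,\dots,f'_t$ have no common zero. Let $B\subseteq A'$ be the common zero set of $f'_{c+1},\dots,f'_t$, so that $B=A'$ if $t=c$. Put $W=A'\setminus B$.

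Let $q\in W$, and pick $j>c$ with $f'_j(q)\neq0$. For each $i\leq c$ we have $d_i\geq d_j$, so some section $g_i$ of $H^{d_i-d_j}$ is nonzero at $\pi(q)$. The $c$ elements $(0,\dots,g_if_j,\dots,0)$ of $P$ then give a basis of the fiber of $N'$ at $q$. Hence Lemma \ref{bertini} applies to $W$.

Since $B$ is projective, the $\alpha\in P$ for which $\alpha'$ has no zero on $B$ form an open set. This set is nonempty, because it contains $(f_1,\dots,f_c)$. Thus $Y'\subseteq W$ for general $\alpha$, and Lemma \ref{bertini}(2) shows that a general $\alpha$ is transverse. Propositions \ref{GR} and \ref{threshold} complete the proof.
\end{proof}

\begin{thebibliography}{MPRTZ}

\bibitem[BEL]{BEL} A. Bertram, L. Ein and R. Lazarsfeld, \emph{Vanishing theorems, a theorem of Severi, and the equations defining projective varieties}, J. Amer. Math. Soc. \textbf{4} (1991), 587--602.

\bibitem[CU]{CU} M. Chardin and B. Ulrich, \emph{Liaison and Castelnuovo--Mumford regularity}, Amer. J. Math. \textbf{124} (2002), 1103--1124.

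\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{A geometric effective Nullstellensatz}, Invent. Math. \textbf{137} (1999), 427--448.

\bibitem[Ha1]{RD} R. Hartshorne, \emph{Residues and Duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Ha2]{AG} R. Hartshorne, \emph{Algebraic Geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem[HU]{HU} C. Huneke and B. Ulrich, \emph{The structure of linkage}, Ann. of Math. \textbf{126} (1987), 277--334.

\bibitem[IN]{IN} S. Ishii and W. Niu, \emph{A strongly geometric general residual intersection}, arXiv:1611.01581.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Ergeb. Math. Grenzgeb. (3) 49, Springer, 2004.

\bibitem[Li]{Li} J. Li, \emph{Singularities of generic linkage via Frobenius powers}, arXiv:2207.06380.

\bibitem[Lip]{Lip} J. Lipman, \emph{Adjoints of ideals in regular local rings}, Math. Res. Lett. \textbf{1} (1994), 739--755.

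\bibitem[MPRTZ]{MPRTZ} L. Ma, J. Page, R. R.G., W. Taylor and W. Zhang, \emph{$F$-singularities under generic linkage}, J. Algebra \textbf{505} (2018), 194--210.

\bibitem[Mus]{Mus} M. Musta\c{t}\u{a}, \emph{IMPANGA lecture notes on log canonical thresholds}, in Contributions to Algebraic Geometry, Eur. Math. Soc., 2012; arXiv:1107.2676.

\bibitem[Niu]{Niu} W. Niu, \emph{Singularities of generic linkage of algebraic varieties}, Amer. J. Math. \textbf{136} (2014), 1665--1691; arXiv:1207.1082.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. \textbf{26} (1974), 271--302.

\end{thebibliography}

\end{document}
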